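\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\Cf}{\mathcal{C}_f(x^\star)}

\begin{document}

\title{Finding optimal counterfactuals with random queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Blanc, Koch, Lange, and Tan: for a monotone model $f : X^d\to\zo$, the optimal counterfactuals for an instance $x^\star$ can be found with
\[ S(f)^{O(\Delta_f(x^\star))}\cdot\log d \]
queries, where $S(f)$ is the sensitivity of $f$ and $\Delta_f(x^\star)$ is the number of features that must change. Our algorithm changes random sets of features, and whenever the prediction stays the same, it rules out all subsets of that set. Its analysis consists of a two-line lemma and a union bound. The original proof builds an implicit decision tree on top of an algorithm for finding certificates; ours needs neither.
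\end{abstract}

\section{Introduction}

One way to explain a prediction is to say what would have changed it. A {\sl counterfactual} for an instance $x^\star$ under a model $f$ is an instance $x'$ with $f(x')\ne f(x^\star)$. For an applicant who has been turned down, it is a version of the application that would have been accepted. Such an explanation is most useful when it asks for few changes, and since some changes are easier to make than others, one would like to see all the best options.

\begin{definition}[Optimal counterfactuals]
Let $f : X^d\to\zo$ and $x^\star\in X^d$, and write $\diff(x^\star,x') = \{i\in[d] : x^\star_i\ne x'_i\}$. Let $\Delta_f(x^\star)$ be the least value of $|\diff(x^\star,x')|$ over all counterfactuals $x'$. Those that attain it are {\sl optimal}, and we set
\[ \Cf = \{\diff(x^\star,x') : \text{$x'$ is an optimal counterfactual for $x^\star$}\}. \]
\end{definition}

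\subsection{Our contributions}

Our main contribution is a new and self-contained proof of the following theorem.

\begin{theorem}[Blanc, Koch, Lange, and Tan {\cite[Theorems 1 and 2]{BKLT22b}}]
\label{thm:main}
There is an algorithm which, for any monotone model $f : X^d\to\zo$ of sensitivity $S(f)$ and any instance $x^\star$, uses
\[ S(f)^{O(\Delta_f(x^\star))}\cdot\log d \]
queries\footnote{A leading constant is understood. It matters only when $S(f)=1$.} and outputs $\Cf$ with probability $1-1/\mathrm{poly}(d)$. When $X=\zo$, it thereby finds every optimal counterfactual for $x^\star$.
\end{theorem}

The bound that we obtain is $O(\Delta S^{\Delta}\log d)$, where $S = S(f)$ and $\Delta=\Delta_f(x^\star)$. Our algorithm is told $S$ but not $\Delta$. The algorithm of~\cite{BKLT22b} uses the same information, through a subroutine that takes a bound on $S$ as a parameter~\cite[Algorithm 1]{BKLT22a}. A short additional argument removes both this input and the randomness.

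\begin{theorem}
\label{thm:det}
There is a deterministic algorithm which, given only $x^\star$ and queries to a monotone model $f : X^d\to\zo$, outputs $\Cf$ after $O(S^{\Delta+2}\log d)$ queries.
\end{theorem}

Both theorems count queries only, as do those of~\cite{BKLT22b}. Our algorithms go through all $d^{O(\Delta)}$ candidate sets in their internal computation, which the algorithm of~\cite{BKLT22b} avoids.

\subsection{Overview of our algorithm and techniques}

Suppose that $f(x^\star)=0$, and call a set of features {\sl negative} if $f$ is still $0$ after we raise all of them to their maximum. We seek the smallest sets that are not negative. Brute force spends a query on each candidate, but one negative answer on a large set rules out all of its subsets. The main observation is that every negative set $A$ lies in a negative set that omits at most $S$ features. A random set of density $1/(S+1)$ contains $A$ and misses those features with probability at least $(S+1)^{-|A|}/e$, whatever the dimension. The dimension enters only through a union bound over the candidates, which costs a factor of $\Delta\log d$.

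\subsection{Related work}

\paragraph{Earlier proofs.} The proof in~\cite{BKLT22b} explores the paths near that of $x^\star$ in an implicit decision tree for $f$. The tree is assembled from certificates, and its depth is bounded using the fact that $0$-certificates intersect $1$-certificates. The certificates come from the algorithm of~\cite{BKLT22a}, whose analysis uses the O'Donnell--Saks--Schramm--Servedio inequality and the Russo--Margulis lemma. Gupta and Manoj~\cite{GM22} find certificates by repeated binary search, deterministically and without knowing $S$, and their algorithm can be substituted for that last step.

One could shorten this route further by replacing the decision tree with Reiter's hitting set tree~\cite{Rei87}, which in model-based diagnosis is often paired with Junker's divide-and-conquer search~\cite{Jun04}. Every version of the route has two components to design and analyze: a procedure that finds certificates, and a tree search that calls it. Our proof of Theorem~\ref{thm:main} has neither. It uses only the {\sl existence} of small certificates, which is due to Nisan~\cite{Nis89} and which we reprove as Lemma~\ref{lem:key}.

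\paragraph{Group testing.} Our method comes from group testing. Discarding the items that appear in a negative test goes back to Kautz and Singleton~\cite{KS64}. With random tests it is known as COMP~\cite{CCJS11,AJS19}, and for $\Delta=1$ our calculation is the standard analysis of COMP. Group testing was extended from items to sets of items in~\cite{Tor99,DVMT02}, and Gao et al.~\cite{GHTWZ06} use the same discarding rule as we do to learn monotone DNF formulas; see~\cite{ABM15} for an account. Those bounds are in terms of the number of terms of the formula. What we add is that the sensitivity, which can be exponentially smaller, may take the place of the number of terms, and that this already proves Theorem~\ref{thm:main}. Also closely related are the work of Damaschke and Muhammad~\cite{DM10} on small vertex covers of a hidden graph, which corresponds to $f$ being a monotone $2$-CNF, and that of Bishnu et al.~\cite{BGKMS18} on hitting sets of a hidden hypergraph under a different oracle.

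The ingredients of Theorem~\ref{thm:det} are also standard. Lemma~\ref{lem:sep} is the probabilistic construction of cover-free families, carried out for all parameters at once with the weights from Bollob\'as's set-pairs inequality~\cite{Bol65}. Confirming the surviving candidates one at a time is the second stage of two-stage group testing~\cite{MRY04}, and the bound $|\Cf|\le S^\Delta$ is the usual branching bound for hitting sets.

\subsection{Preliminaries}

As in~\cite{BKLT22b}, the set $X$ is ordered and has a largest and a smallest element, and $f$ is {\sl monotone} if $f(x)\le f(y)$ whenever $x_i\le y_i$ for all $i$. We assume that $d\ge2$ and that $f$ is nonconstant, so that counterfactuals exist.

\begin{definition}[Sensitivity]
A feature $i$ is {\sl sensitive} at $x\in X^d$ if some change to $x_i$ alone changes $f(x)$. The {\sl sensitivity} $S(f)$ is the largest number of sensitive features at any one instance.
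\end{definition}

Undoing any one of the changes in an optimal counterfactual restores the value $f(x^\star)$. Hence
\begin{equation}
\label{eq:DS}
1\le\Delta\le S.
\end{equation}

\paragraph{Structure of the rest of this paper.} Section~\ref{sec:tests} restates the problem in terms of sets of features, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:det}, which is not needed for that proof, establishes Theorem~\ref{thm:det}.

\section{Group tests for monotone models}
\label{sec:tests}

Our algorithms begin by querying $f(x^\star)$. We may assume that $f(x^\star)=0$: otherwise, reverse the order on $X$ and replace $f$ by $1-f$, which preserves monotonicity, sensitivity, and counterfactuals.

\begin{definition}[Tests]
For $A\subseteq[d]$, let $x^A$ be $x^\star$ with every feature in $A$ set to the largest element of $X$. To {\sl test} $A$ is to query $f(x^A)$. The set $A$ is {\sl positive} if $f(x^A)=1$ and {\sl negative} otherwise. During the run of an algorithm, $A$ is {\sl cleared} once it is contained in a set that has been tested and found negative.
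\end{definition}

By monotonicity, subsets of negative sets are negative, so a positive set is never cleared.

\paragraph{Counterfactuals as positive sets.} If $x'$ is a counterfactual, then $A=\diff(x^\star,x')$ is positive, because $x'\le x^A$. Conversely, if $A$ is positive, then $x^A$ is a counterfactual and $\diff(x^\star,x^A)\subseteq A$. It follows that
\begin{equation}
\label{eq:goal}
\text{all sets of size less than $\Delta$ are negative, and $\Cf$ consists of the positive sets of size $\Delta$.}
\end{equation}
When $X=\zo$, an instance $x'$ is determined by $\diff(x^\star,x')$, so $\Cf$ lists the optimal counterfactuals themselves.

\paragraph{The key lemma.} Sensitivity enters through the following observation.

\begin{lemma}[Small certificates exist~\cite{Nis89}]
\label{lem:key}
For every negative set $A$ there is a set $B_A\subseteq[d]\setminus A$ of size at most $S$ such that every set disjoint from $B_A$ is negative.
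\end{lemma}

\begin{proof}
Let $M$ be a maximal negative set containing $A$, and let $B_A=[d]\setminus M$. Subsets of $M$ are negative. By maximality every feature in $B_A$ is sensitive at $x^M$, so $|B_A|\le S$.
\end{proof}

\section{Using random tests to find optimal counterfactuals: Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix a constant $c\ge1$. The algorithm is given in Figure~\ref{fig:random}.

\begin{figure}[H]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
$\textsc{Eliminate}_f(x^\star,S)$:

\smallskip
\textbf{Given:} Queries to $f$, its sensitivity $S$, and an instance $x^\star$.

\textbf{Output:} The collection $\Cf$, with high probability.

\smallskip
For rounds $k=1,2,\ldots$:
\begin{enumerate}
\item Test $m_k=\lceil e(S+1)^k(k+c+1)\ln d\rceil$ independent random sets, each of which includes every feature independently with probability $p=1/(S+1)$.
\item If some set of size $k$ is uncleared, return all uncleared sets of size $k$.
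\end{enumerate}
\end{tcolorbox}
\caption{Finding optimal counterfactuals with random tests.}
\label{fig:random}
\end{figure}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]
$\textsc{Eliminate}_f(x^\star,S)$ always makes $O(\Delta S^\Delta\log d)\le O(S^{\Delta+1}\log d)$ queries, and it returns $\Cf$ with probability at least $1-d^{-c}$.
\end{theorem}

\begin{proof}
Positive sets are never cleared, so the algorithm stops by round $\Delta$. It therefore makes at most $\sum_{k\le\Delta}m_k=O(\Delta(S+1)^\Delta\log d)$ tests, and $(S+1)^\Delta\le eS^\Delta$ by~\eqref{eq:DS}.

Let $A$ be a negative set of size $k$, where $1\le k\le\Delta$. By Lemma~\ref{lem:key}, a random test clears $A$ if it contains $A$ and misses $B_A$, which happens with probability at least
\[ p^k(1-p)^S\ge\frac{1}{e(S+1)^k}. \]
The probability that $A$ survives the $m_k$ tests of round $k$ and is returned is thus at most $d^{-(k+c+1)}$. There are at most $d^k$ sets of size $k$ and at most $d$ values of $k$, so with probability at least $1-d^{-c}$ no negative set is returned. In that case, by~\eqref{eq:goal}, the algorithm stops in round $\Delta$ and returns exactly $\Cf$.
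\end{proof}

\section{Unknown sensitivity and no randomness: Proof of Theorem~\ref{thm:det}}
\label{sec:det}

\paragraph{Intuition.} \textsc{Eliminate} uses $S$ to choose the density $p$ and to decide when to stop. Without $S$, we draw $p$ at random, and we stop once the smallest surviving sets have been tested directly. All that we ask of the random tests is that one of them contains $A$ and misses $B_A$. A single sequence of tests does this for all disjoint pairs of sets, so it can be fixed in advance.

\begin{lemma}[A universal sequence of tests]
\label{lem:sep}
Let $m(k,s)=\lceil(s+2)^{k+1}(k+s+3)\ln d\rceil$. There are sets $R_1,R_2,\ldots\subseteq[d]$ such that for all disjoint $A,B\subseteq[d]$, some $R_t$ with $t\le m(|A|,|B|)$ contains $A$ and misses $B$.
\end{lemma}

The lemma does not involve $f$ and constrains only the first $m(d,d)$ sets, so exhaustive search finds such a sequence without any queries. We first deduce Theorem~\ref{thm:det}, using the algorithm in Figure~\ref{fig:det}, and then prove the lemma.

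\begin{figure}[H]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
$\textsc{EliminateAndConfirm}_f(x^\star)$:

\smallskip
\textbf{Given:} Queries to $f$ and an instance $x^\star$.

\textbf{Output:} The collection $\Cf$.

\smallskip
For rounds $t=1,2,\ldots$:
\begin{enumerate}
\item If all uncleared sets of minimum size have been tested, return them.
\item Otherwise, test one of them that has not been tested, and test $R_t$.
\end{enumerate}
\end{tcolorbox}
\caption{A deterministic variant that is not told $S$.}
\label{fig:det}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Every positive set is uncleared, and every uncleared set that has been tested is positive. So when the algorithm stops, it returns exactly the positive sets of minimum size, which form $\Cf$ by~\eqref{eq:goal}.

Fix a set $B_A$ as in Lemma~\ref{lem:key} for each negative $A$. By Lemma~\ref{lem:sep} applied to the pairs $(A,B_A)$, every negative set of size at most $\Delta$ is cleared after $m(\Delta,S)$ rounds. Each later round either stops or tests a new member of $\Cf$.

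It remains to count these members. If $T\in\Cf$ and $A\subsetneq T$, then $A$ is negative and $T$ is positive, so $T$ meets $B_A$. Hence $T$ can be built from $\varnothing$ in $\Delta$ steps, each of which adds an element of $B_A$ to the current set $A$. This gives $|\Cf|\le S^\Delta$. The number of queries is therefore at most
\[ 1+2\big(m(\Delta,S)+S^\Delta\big)=O(S^{\Delta+2}\log d), \]
where we have used $\Delta\le S$ and $(S+2)^\Delta\le e^2S^\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Choose the sets $R_t$ independently. For each, draw $p$ uniformly from $[0,1]$ and then include every feature independently with probability $p$. If $A$ and $B$ are disjoint, with $|A|=k$ and $|B|=s$, then $R_t$ contains $A$ and misses $B$ with probability
\[ \int_0^1p^k(1-p)^s\,dp=\frac{1}{s+1}\prod_{j=1}^k\frac{j}{s+1+j}\ge\frac{1}{(s+2)^{k+1}}. \]
So the requirement for $(A,B)$ fails with probability at most $d^{-(k+s+3)}$. The sum of these bounds over all disjoint pairs is $d^{-3}(1+2/d)^d\le e^2/8<1$, and so some sequence meets every requirement.
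\end{proof}

\section{Conclusion}

We have shown that the query bound of Blanc, Koch, Lange, and Tan follows from random tests and the simplest decoding rule of group testing. Small certificates explain why the tests succeed, but the algorithm never has to find one. Moreover, once $f(x^\star)$ is known, \textsc{Eliminate} uses the answers only to decide when to stop and what to return. Given an upper bound on $\Delta$, all of its tests can therefore be sent to the model in one batch.

A natural next question concerns running time. For hidden hypergraphs with few edges, non-adaptive tests can be decoded without going through all candidate sets~\cite{ABM15}. Is there such a decoder in the present setting whose analysis is as short as that of Section~\ref{sec:main}?

\end{document}
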